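\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\eps}{\epsilon}
\newcommand{\del}{\delta}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title[A moment bound for the Bohman-Frieze process]
{A moment bound for the largest component in the subcritical Bohman-Frieze process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sen \cite{sen} proved that at a time $t\leq t_c-\lambda n^{-1/3}$ the largest component of the
Bohman-Frieze process has $O(\log n/(t_c-t)^2)$ vertices with high probability. For fixed $t$ this
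had been conjectured by Kang, Perkins and Spencer \cite{kang}. Sen's proof relies on branching
processes, as does the sharper analysis of Riordan and Warnke \cite{riordan}. We give a short proof
that works directly with the graph process. Mixed moments of the sizes of distinct components satisfy
a finite system of linear differential inequalities with an explicit supersolution, and Markov's
inequality then gives the theorem. The method extends to every bounded size rule, up to the critical
window.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
An Achlioptas process builds a graph by repeatedly looking at two random edges and keeping one of them.
Bohman and Frieze \cite{bohman} showed that a rule which favours isolated vertices can delay the giant
component, and the process named after them is now the basic example in the subject.

We use the continuous time version from \cite{sen}. Let $V_n=\{1,\hdots,n\}$, $n\geq 2$, and let $E_n$
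be the set of two-element subsets of $V_n$. Give each $(e_1,e_2)\in E_n\times E_n$ an independent
Poisson clock of rate $2/n^3$. The graph $BF_n(0)$ on $V_n$ has no edges. When the clock of
$(e_1,e_2)$ rings, we add $e_1$ if both of its endpoints are isolated, and we add $e_2$ if not.
The discrete time process $DBF_n(u)$ is the graph obtained after $\lfloor nu/2\rfloor$ rings.
We write $L_1^{BF}(u)$ and $L_1^{DBF}(u)$ for the sizes of the largest components, and $t_c$ for the
critical time, which was identified by Spencer and Wormald \cite{spencer}.

For fixed $t<t_c$, Kang, Perkins and Spencer \cite{kang} gave a lower bound of order
$\log n/(t_c-t)^2$ on the largest component and conjectured a matching upper bound. Bhamidi, Budhiraja
and Wang \cite{bhamidi,bhamidi2} obtained $O((\log n)^4/(t_c-t)^2)$ for $t\leq t_c-n^{-\gamma}$,
$\gamma<1/4$. Sen \cite{sen} proved the conjectured bound for all $t\leq t_c-\lambda n^{-1/3}$.
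His argument passes from the process to an inhomogeneous random graph, and from there to a branching
process whose types are paths. It also needs a perturbation estimate for the norm of an integral
operator. Riordan and Warnke \cite{riordan} later found the exact asymptotics when
$n(t_c-t)^3\to\infty$, by a long argument that combines two-round exposure, partial differential
equations and branching processes. Using their results and tree counting, Kang and Riordan
\cite{kangriordan} found the limit law of the fluctuations in part of that range.

The proof in this paper needs only Dynkin's formula and the inequalities of Doob, Gronwall and Markov.
Its starting point is the work of Janson and Luczak \cite{jansonluczak} on the Erd\H{o}s--R\'enyi
process. They express the drift of $\sum_A|A|^k$, where $A$ runs over components, through the sums
$\sum_{A\neq B}|A|^j|B|^l$. They then bound the mean of each such sum by a product of means, using the
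independence of the edges. That independence is not available here. Instead we compute the drift of the
sums over pairs as well, then over triples, and so on. The result is a linear system of inequalities
with nonnegative coefficients, which is finite because there are at most $n$ components. The required
product bound follows from a comparison argument for this system.

The other ingredients also have precedents. Systems of this kind are known in coagulation theory as
BBGKY hierarchies; see, for instance, \cite{escobedo}. The limiting equations for low moments in the
Bohman-Frieze process are in \cite{spencer,janson}. Our supersolution has the form of the tree-graph
bound of Aizenman and Newman \cite{aizenman} for independent percolation.

We also treat the bounded size rules of \cite{spencer}. Fix $K\geq 1$ and put
$\Omega_K=\{1,\hdots,K,\omega\}$. The \emph{type} of a vertex is the size of its component if this is
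at most $K$, and $\omega$ otherwise. Fix $F\subset\Omega_K^4$ and give each
$(v_1,\hdots,v_4)\in V_n^4$ an independent clock of rate $1/(2n^3)$. When it rings, we add $v_1v_2$ if
the vector of the four types is in $F$, and $v_3v_4$ if not. This defines $BSR_n(\cdot)$, and
$DBSR_n(\cdot)$, $L_1^{BSR}$, $L_1^{DBSR}$ are defined as above. For these rules the bound in \cite{sen}
stops short of the critical window when $K\geq3$. Ours does not.

Section \ref{sec:statements} contains the statements. Section \ref{sec:BF} gives the complete proof for
the Bohman-Frieze process, and Section \ref{sec:BSR}, which is not needed for it, gives the extension.

\section{Main Results}\label{sec:statements}
Throughout, $t\in[0,t_c)$ and $\eps:=t_c-t$. Our first theorem contains Theorem 1 of \cite{sen}.

\begin{theorem}\label{thm:BF}
There are absolute constants $C_1,C_2$ such that, for all $t\in[0,t_c)$ and all integers $n,k\geq2$,
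\begin{equation}\label{eqn:main}
\PR\left(L_1^{BF}(t)\geq \frac{C_1k}{\eps^2}\right)\leq C_2\left(n\eps^3e^{-k}+\frac{1}{n\eps^2}\right).
\end{equation}
Consequently there is an absolute constant $\overline{C}$ such that
\begin{equation}\label{eqn:whp}
\PR\left(L_1^{BF}(t)>\overline{C}\log n/(t_c-t)^2\right)\stackrel{n\to\infty}{\longrightarrow}0
\end{equation}
whenever $t=t(n)$ satisfies $\sqrt n\,(t_c-t)\to\infty$. In particular, \eqref{eqn:whp} holds if
$t\leq t_c-\lambda n^{-1/3}$ for a fixed $\lambda>0$.
\end{theorem}

\begin{corollary}\label{cor:DBF}
If $\sqrt n\,(t_c-t)\to\infty$, then \eqref{eqn:whp} holds for $L_1^{DBF}(t)$, with $4\overline{C}$ in
place of $\overline{C}$.
\end{corollary}

For general rules we have the same conclusions.

\begin{theorem}\label{thm:BSR}
Let $t_c$ be the critical time of the bounded size rule given by $K$ and $F$. Then Theorem \ref{thm:BF}
holds for $L_1^{BSR}$ and Corollary \ref{cor:DBF} holds for $L_1^{DBSR}$, with constants that depend
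only on $K$ and $F$.
\end{theorem}

\begin{remark}
When $n\eps^3\to\infty$, the choice $k=\lceil2\log(n\eps^3)\rceil$ in \eqref{eqn:main} gives the bound
$O(\eps^{-2}\log(n\eps^3))$. This is the true order, found in \cite{riordan}. Our method does not give
the leading constant obtained there.
\end{remark}

\section{Proofs for the Bohman-Frieze process}\label{sec:BF}
The only fact we take from earlier work is the description of the critical time
\cite[Theorems 1.1 and 2.2]{spencer} (see also \cite[Section 3]{janson}). Let $x$ and $s$ solve
\begin{equation}\label{eqn:ODE}
x'=-x^2-(1-x^2)x,\qquad s'=x^2+(1-x^2)s^2,\qquad x(0)=s(0)=1.
\end{equation}
Then $t_c$ is the finite time at which $s$ blows up.

The function $x$ is strictly decreasing, with values in $(0,1]$. The function $y:=1/s$ decreases from
$1$ to $0$ on $[0,t_c]$, and $-y'=x^2y^2+1-x^2$. The right side is continuous and strictly positive on
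$[0,t_c]$, so there is a constant $c_0>0$ with
\begin{equation}\label{eqn:y}
y(u)\geq c_0(t_c-u)\quad\text{for }u\in[0,t_c].
\end{equation}

\subsection{Connection between the Bohman-Frieze process and a linear system}
Let $\cL$ be the generator of the finite Markov chain $BF_n(\cdot)$. Suppose that the current graph has
$X$ isolated vertices, and put $p=\binom{X}{2}/\binom n2$ and $\kappa=1-1/n$. Edges arrive in two ways.
\begin{itemize}
\item[(I)] Edges joining two isolated vertices are added as $e_1$ at total rate $\kappa^2np/2$.
\item[(II)] Each element of $E_n$ is added as $e_2$ at rate $\kappa(1-p)/n$.
\end{itemize}

For a sequence $\bk=(k_1,\hdots,k_m)$ of integers $k_r\geq2$ and a graph $G$ on a subset of $V_n$, define
$$S_{\bk}(G):=\frac1{n^m}\sum_{(A_1,\hdots,A_m)}|A_1|^{k_1}\cdots|A_m|^{k_m},$$
where the sum is over ordered $m$-tuples of \emph{distinct} components of $G$. Thus $S_{\bk}=0$ if
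$m>n$. We set $S_\emptyset=1$, and write $S_k$ when $\bk=(k)$. Let $\bk^r$ be $\bk$ with its $r$th entry
deleted, and let $(\bk^r,j,l)$ be $\bk^r$ with $j,l$ appended. For $a,b\geq0$, define a linear map on
arrays $f=(f_{\bk})$ by
$$(\cM_{a,b}f)_{\bk}:=\sum_{r=1}^m\bigg[a\,(2^{k_r-1}-1)f_{\bk^r}
+\frac b2\sum_{j=1}^{k_r-1}\binom{k_r}{j}f_{(\bk^r,\,j+1,\,k_r-j+1)}\bigg].$$

\begin{lemma}\label{lem:drift}
For every $\bk$ and every graph on $V_n$, we have $\cL S_{\bk}\leq(\cM_{p,1-p}S)_{\bk}$.
\end{lemma}

\begin{proof}
Only an edge between distinct components $A,B$ of the current graph $G$ can change $S_{\bk}$.
A new tuple with $A\cup B$ in position $r$ replaces the two old tuples that have $A$ or $B$ in that
position and the same entries elsewhere. Old tuples containing both $A$ and $B$ disappear, and those
containing neither are unaffected. Hence the increment of $S_{\bk}$ is at most
\begin{equation}\label{eqn:jump}
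\frac1n\sum_{r=1}^m\ \sum_{j=1}^{k_r-1}\binom{k_r}{j}|A|^j|B|^{k_r-j}\,
S_{\bk^r}\big(G\setminus(A\cup B)\big).
\end{equation}
In case (I) we have $|A|=|B|=1$, so \eqref{eqn:jump} is at most
$n^{-1}\sum_r(2^{k_r}-2)S_{\bk^r}(G)$. The total rate is at most $np/2$, which gives the first term of
$\cM_{p,1-p}$. In case (II) the unordered pair $\{A,B\}$ merges at rate at most $(1-p)|A||B|/n$.
This gives the second term, because the sum over ordered pairs satisfies
\[
\frac1{n^2}\sum_{A\neq B}|A|^{j+1}|B|^{k_r-j+1}S_{\bk^r}\big(G\setminus(A\cup B)\big)
=S_{(\bk^r,\,j+1,\,k_r-j+1)}(G).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:BF}}
Write $p(u)$ and $S_{\bk}(u)$ for the values at $BF_n(u)$. For $\del>0$ let
$$\tau:=\inf\{u\geq0:\ |p(u)-x(u)^2|>\del\}.$$
The next estimate is routine. We prove it in Section \ref{sec:concentration}.

\begin{lemma}\label{lem:tau}
There is an absolute constant $C$ such that $\PR(\tau\leq t_c)\leq C/(n\del^2)$.
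\end{lemma}

Define $T_1=1$ and $T_l=(2l-3)T_{l-1}$ for $l\geq2$. The series
$T(w)=\sum_{l\geq1}T_lw^l/l!=1-\sqrt{1-2w}$ satisfies $T=w+T^2/2$. Therefore, for $l\geq2$,
\begin{equation}\label{eqn:T}
T_l=\frac12\sum_{j=1}^{l-1}\binom ljT_jT_{l-j}\ \geq\ 2^{l-1}-1.
\end{equation}

\begin{lemma}\label{lem:moment}
Suppose that $y(t)>2\del t$, and let $\sigma(u):=1/(y(u)-2\del u)$ for $u\in[0,t]$. Then for every
$k\geq2$,
$$\E\big[S_k(t)\,\I\{\tau>t\}\big]\leq T_{k-1}\,\sigma(t)^{2k-3}.$$
\end{lemma}

\begin{proof}
We work on $[0,t]$. Put $a=x^2+\del$, $b=1-x^2+\del$ and $\cM=\cM_{a,b}$; these depend on time but are
not random. Let $f_{\bk}(u):=\E[S_{\bk}(u)\I\{\tau>u\}]$. Before time $\tau$ we have $p\leq a$ and
$1-p\leq b$. Since $S_{\bk}\geq0$ and $S_{\bk}(0)\leq1$, Dynkin's formula and Lemma \ref{lem:drift} give
\begin{equation}\label{eqn:sub}
f_{\bk}(v)\leq\E S_{\bk}(v\wedge\tau)\leq1+\int_0^v(\cM f)_{\bk}(u)\,du.
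\end{equation}

We now exhibit an array that satisfies the reverse inequality. Since $\sigma\geq1/y\geq1$,
$$\sigma'=\sigma^2(x^2y^2+1-x^2+2\del)=x^2(\sigma y)^2+\del\sigma^2+b\sigma^2\geq a+b\sigma^2.$$
For $l\geq2$ let $z_l:=T_{l-1}\sigma^{2l-3}\geq1$. By \eqref{eqn:T},
$$z_l'=T_l\,\sigma^{2l-4}\sigma'\geq aT_l+bT_l\,\sigma^{2l-2}
\geq a(2^{l-1}-1)+\frac b2\sum_{j=1}^{l-1}\binom ljz_{j+1}z_{l-j+1}.$$
Set $z_{\bk}:=z_{k_1}\cdots z_{k_m}$ and $z_\emptyset:=1$. The product rule gives
$z_{\bk}'\geq(\cM z)_{\bk}$, and so
\begin{equation}\label{eqn:super}
z_{\bk}(v)\geq1+\int_0^v(\cM z)_{\bk}(u)\,du.
\end{equation}

It remains to compare the two arrays. Let $J$ be the set of sequences with all entries in
$\{2,\hdots,k\}$, including the empty one, and let $D(v):=\sup_{\bk\in J}(f_{\bk}(v)-z_{\bk}(v))^+$.
Only the finitely many sequences of length at most $n$ contribute, since $f_{\bk}=0$ for the others.
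In particular $D$ is bounded. If $\bk\in J$, then $(\cM f)_{\bk}$ involves only entries indexed by $J$,
and its coefficients are nonnegative and bounded on $[0,t]$. Subtracting \eqref{eqn:super} from
\eqref{eqn:sub} therefore gives $D(v)\leq Q\int_0^vD(u)\,du$ for some finite $Q=Q(n,k,\del)$.
By Gronwall's inequality $D\equiv0$, whatever the value of $Q$. Hence $f_k(t)\leq z_k(t)$.
\end{proof}

To finish, take $\del=c_0\eps/(4t_c)$. By \eqref{eqn:y} we have $y(t)-2\del t\geq c_0\eps/2$, so
Lemma \ref{lem:moment} applies with $\sigma(t)\leq\bar\sigma:=2/(c_0\eps)$. Since
$L_1^{BF}(t)^k\leq nS_k(t)$ and $T_{k-1}\leq(2k)^k$, Markov's inequality yields
\begin{equation}\label{eqn:markov}
\PR\big(L_1^{BF}(t)\geq2ek\bar\sigma^2,\ \tau>t\big)
\leq\frac{n(2k)^k\bar\sigma^{2k-3}}{(2ek\bar\sigma^2)^k}=n\bar\sigma^{-3}e^{-k}.
\end{equation}
Adding the bound of Lemma \ref{lem:tau} gives \eqref{eqn:main}. Taking $k=\lceil2\log n\rceil$ gives
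\eqref{eqn:whp}.\qed

\subsection{Proof of Lemma \ref{lem:tau}}\label{sec:concentration}
Let $\xi=X/n$, so that $p=\xi^2+O(1/n)$. An edge of kind (I) removes two isolated vertices, and each
isolated vertex is hit by edges of kind (II) at rate $\kappa^2(1-p)$. Thus
$$\cL\xi=-\kappa^2\big(p+(1-p)\xi\big)=-\xi^2-(1-\xi^2)\xi+O(1/n).$$
The martingale $M(v)=\xi(v)-1-\int_0^v\cL\xi(u)\,du$ has jumps of size at most $2/n$, occurring at rate
at most $n/2$. Hence $\E M(t_c)^2\leq2t_c/n$. The right side of the equation for $x$ in \eqref{eqn:ODE}
is Lipschitz on $[0,1]$, so Gronwall's inequality gives
$$\sup_{u\leq t_c}|\xi(u)-x(u)|\leq C'\Big(\sup_{u\leq t_c}|M(u)|+\frac1n\Big)$$
for an absolute constant $C'$. By Doob's $L^2$ inequality,
$\E\sup_{u\leq t_c}|p(u)-x(u)^2|^2=O(1/n)$. The lemma follows from Markov's inequality.\qed

\subsection{Proof of Corollary \ref{cor:DBF}}\label{sec:discrete}
The number $N$ of rings by time $t+\eps/2$ is Poisson, with mean between $nt/2+n\eps/4-t_c$ and
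$nt_c/2$. By Chebyshev's inequality, $\PR(N<nt/2)=O(1/(n\eps^2))\to0$. If $N\geq nt/2$, then $DBF_n(t)$
is a subgraph of $BF_n(t+\eps/2)$. Now apply \eqref{eqn:whp} at time $t+\eps/2$.\qed

\section{Proofs for general bounded size rules}\label{sec:BSR}
Constants in this section may depend on $K$ and $F$. Let $\xi=(\xi_i)_{i\in\Omega_K}$ be the proportions
of vertices of each type. Two given vertices of types $i,i'$ are joined at rate $q_{ii'}(\xi)/n$, where
$q_{ii'}=\tilde q_{ii'}+\tilde q_{i'i}$ and
$$\tilde q_{ii'}(\xi)=\frac12\sum_{g,g'\in\Omega_K}
\big(\I\{(i,i',g,g')\in F\}+\I\{(g,g',i,i')\notin F\}\big)\xi_g\xi_{g'}.$$
Note that $0\leq q_{ii'}\leq2$ and $q_{\omega\omega}\geq\xi_\omega^2$.

In this notation, the description of $t_c$ in \cite[Theorems 1.1, 2.1 and 2.2]{spencer} reads as
follows. Adopt the convention $i+\omega=\omega$ and put $x_\omega=1-\sum_{l\leq K}x_l$. The system
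\begin{equation}\label{eqn:ODE2}
x_l'=\frac l2\sum_{i,i'\in\Omega_K}q_{ii'}(x)x_ix_{i'}\big(\I\{i+i'=l\}-\I\{i=l\}-\I\{i'=l\}\big),
\quad1\leq l\leq K,
\end{equation}
with $x_l(0)=\I\{l=1\}$, has a global solution, and $x_i(u)>0$ for all $i\in\Omega_K$ and $u>0$.
The critical time is the finite blow-up time of the solution of
\begin{equation}\label{eqn:chi}
\chi'=\sum_{i,i'\in\Omega_K}q_{ii'}(x)\mu_i\mu_{i'},\qquad\chi(0)=1,
\end{equation}
where $\mu_i=ix_i$ for $i\leq K$ and $\mu_\omega=\chi-\sum_{i\leq K}\mu_i$.

For $l\geq1$ define
$$\alpha_l(\xi)=\frac12\sum_{\substack{i,i'\leq K\\ i+i'>K}}q_{ii'}\xi_i\xi_{i'}(i+i')^l
+\sum_{i\leq K}q_{i\omega}\xi_i\xi_\omega i^l,\qquad
\gamma_l(\xi)=\sum_{i\leq K}q_{i\omega}\xi_ii^l,$$
with each $q$ evaluated at $\xi$. Then $\alpha_l\leq(2K)^l$ and $\gamma_l\leq2K^l$. Write
$\alpha,\gamma,\beta$ for the values of $\alpha_2,\gamma_1,q_{\omega\omega}$ at $x(u)$. From
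\eqref{eqn:ODE2} and \eqref{eqn:chi}, the function $s:=\mu_\omega$ satisfies
\begin{equation}\label{eqn:s}
s'=\alpha+2\gamma s+\beta s^2,\qquad s(0)=0.
\end{equation}
So $s\geq0$, and $s$ blows up at $t_c$. The following lemma supplies the supersolution. It is proved in
Section \ref{sec:super}.

\begin{lemma}\label{lem:super}
There are positive constants $c_1,C_3,C_4$ with the following property. Let $t<t_c$, $\del=c_1\eps$ and
$b=\beta+\del$. There are nonnegative $C^1$ functions $z_2,z_3,\hdots$ on $[0,t]$ such that
\begin{align}
z_2'&\geq(\alpha+\del)+2(\gamma+\del)z_2+bz_2^2,\label{eqn:z2}\\
z_l'&\geq(2K)^l+\sum_{j=1}^{l-1}\binom lj\Big(2K^{l-j}z_{j+1}+\frac b2z_{j+1}z_{l-j+1}\Big)
\quad\text{for }l\geq3,\label{eqn:zl}
\end{align}
and $z_l(t)\leq T_{l-1}C_3^{\,l-2}(C_4/\eps)^{2l-3}$ for all $l\geq2$. Moreover $C_3\geq2K$ and
$C_4\geq t_c$.
\end{lemma}

\subsection{Proof of Theorem \ref{thm:BSR}}
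Call a component \emph{large} if it has more than $K$ vertices, and \emph{small} otherwise. Define
$S_{\bk}$ as before, but using large components only. We claim that
\begin{equation}\label{eqn:drift2}
\cL S_{\bk}\leq\sum_{r=1}^m\bigg[\alpha_{k_r}S_{\bk^r}+\sum_{j=1}^{k_r-1}\binom{k_r}{j}
\Big(\gamma_{k_r-j}S_{(\bk^r,\,j+1)}+\frac{q_{\omega\omega}}2S_{(\bk^r,\,j+1,\,k_r-j+1)}\Big)\bigg],
\end{equation}
with the coefficients evaluated at $\xi$. There are three kinds of merger to consider.
\begin{itemize}
\item[(i)] Two large components merge. As in Lemma \ref{lem:drift}, this gives the $q_{\omega\omega}$
term.
\item[(ii)] Small components of sizes $i,i'$ form a large one. The increment is
$n^{-1}\sum_r(i+i')^{k_r}S_{\bk^r}(G)$. Counting ordered pairs $(i,i')$, the rate is at most
$nq_{ii'}\xi_i\xi_{i'}/2$. This gives the first sum in $\alpha_{k_r}$.
\item[(iii)] A large component $A$ absorbs a small one of size $i$. The rate is $|A|q_{i\omega}\xi_i$,
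and the increment is
$n^{-1}\sum_r\sum_{j=0}^{k_r-1}\binom{k_r}j|A|^ji^{k_r-j}S_{\bk^r}(G\setminus A)$.
The terms with $j\geq1$ give the $\gamma$ terms. Since $\sum_A|A|=n\xi_\omega$, the terms with $j=0$ are
covered by the second sum in $\alpha_{k_r}$.
\end{itemize}

Let $\del=c_1\eps$, and let $\tau$ be the first time at which one of $\alpha_2,\gamma_1,q_{\omega\omega}$
takes values at $\xi(u)$ and $x(u)$ that differ by more than $\del$. The vector $\xi$ makes jumps of size
$O(1/n)$ at rate at most $n/2$. Its drift is the polynomial vector field of \eqref{eqn:ODE2}, up to an
error $O(1/n)$ caused by pairs inside one small component. The argument of
Section \ref{sec:concentration} therefore gives $\PR(\tau\leq t_c)=O(1/(n\del^2))$.

Before time $\tau$, the coefficients in the $r$th bracket of \eqref{eqn:drift2} are at most those in
\eqref{eqn:z2} if $k_r=2$, and at most those in \eqref{eqn:zl} if $k_r\geq3$. Let $\cM$ be the linear map
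obtained from \eqref{eqn:drift2} by substituting these deterministic bounds, and define $f_{\bk}$ and
$z_{\bk}$ as in Lemma \ref{lem:moment}. For $\bk\neq\emptyset$ we have $S_{\bk}(0)=0$, so Dynkin's
formula and the product rule give \eqref{eqn:sub} and \eqref{eqn:super} with $0$ in place of the initial
value $1$. Also $f_\emptyset\leq1=z_\emptyset$. The last paragraph of the proof of
Lemma \ref{lem:moment} now shows that $f_k(t)\leq z_k(t)$.

Put $\bar\sigma=C_4/\eps\geq1$. A component with at least $2ekC_3\bar\sigma^2$ vertices is large, so as
in \eqref{eqn:markov},
$$\PR\big(L_1^{BSR}(t)\geq2ekC_3\bar\sigma^2,\ \tau>t\big)\leq n\bar\sigma^{-3}e^{-k}.$$
This proves \eqref{eqn:main} and \eqref{eqn:whp} for $L_1^{BSR}$. The clocks ring at total rate $n/2$,
so Section \ref{sec:discrete} applies unchanged to $L_1^{DBSR}$.\qed

\subsection{Proof of Lemma \ref{lem:super}}\label{sec:super}
Let $y=1/(1+s)$. By \eqref{eqn:s}, $-y'=H(u,y)$, where
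$$H(u,y)=\alpha y^2+2\gamma y(1-y)+\beta(1-y)^2.$$
We have $y>0$ on $[0,t_c)$, $y(t_c)=0$ and $y'(t_c)=-\beta(t_c)<0$. Hence \eqref{eqn:y} holds for some
$c_0>0$, and $c_0t_c\leq y(0)=1$. Let $\Lambda\geq1$ be a Lipschitz constant for $H(u,\cdot)$ on
$[0,1]$, valid for all $u\leq t_c$. Take $c_1=c_0e^{-\Lambda t_c}/2$, so that $\del\leq1$ and $b\leq3$.
On $[0,t]$ the function $\hat y(u):=y(u)-\del(e^{\Lambda u}-1)$ takes values in $[c_0\eps/2,1]$, and
$$-\hat y'=H(u,y)+\Lambda\del e^{\Lambda u}\geq H(u,\hat y)+\del.$$
Let $\sigma=1/\hat y\geq1$ and $z_2=\sigma-1$. Multiplying the last inequality by $\sigma^2$ gives
\eqref{eqn:z2}. In particular, $\sigma'\geq b(\sigma-1)^2\geq b\sigma^2-6\sigma$.

Next let $R(u)=2Ke^{\theta u}$ with $\theta=4K^2+12K+18$, and put
$\bar z_l=T_{l-1}R^{l-2}\sigma^{2l-3}$ for $l\geq2$. Then $z_2\leq\bar z_2$, and we define
$z_l=\bar z_l$ for $l\geq3$. By \eqref{eqn:T},
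$$\frac12\sum_{j=1}^{l-1}\binom lj\bar z_{j+1}\bar z_{l-j+1}=(2l-3)\sigma\bar z_l.$$
Also $(2K)^l\leq4K^2\bar z_l$ and $K^{l-j}\leq K\bar z_{l-j+1}/\sigma$. So for $l\geq3$ the right side of
\eqref{eqn:zl} is at most $[4K^2+(2l-3)(4K+b\sigma)]z_l$, whereas
$$z_l'\geq\big[(l-2)\theta+(2l-3)(b\sigma-6)\big]z_l.$$
Since $2l-3\leq3(l-2)$, our choice of $\theta$ gives \eqref{eqn:zl}. The bound on $z_l(t)$ holds with
$C_3=R(t_c)$ and $C_4=2/c_0$.\qed

\end{document}
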